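\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\title{Arcs, wild ramification, and contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
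Let $V$ be a Galois cover of a smooth germ in characteristic $p$, branched along a divisor. We study how the ramification of $V$ along an arc depends on the arc. The restriction of $V$ to an arc is determined by a jet whose order is given by a conductor divisor, and no smaller divisor has this property. For a normal crossings divisor, we prove that the ramification jumps of a general arc are piecewise quasi-linear functions of its contact orders. We use this to settle the five questions on ramification of surfaces posed by Zhukov in 2002. Three have affirmative answers. The other two, on semi-continuity and on asymptotics of the jumps, fail as stated and hold in a corrected form. Finally, we prove that the boundedness condition of Abbes and Saito can always be checked at the generic points of the divisor, which they proved under a hypothesis on inertia groups.
\end{abstract}

\maketitle
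\tableofcontents

\section{Introduction}

Wild ramification is well understood on curves, where a Galois cover carries a filtration of its inertia group at each point. In higher dimension one can probe a cover by restricting it to curves, or formally to \emph{arcs}. This was proposed by Deligne in 1976 \cite{Del}. For a tame cover branched along a normal crossings divisor the outcome is simple: the monodromy along an arc is a product of commuting meridians, with the contact orders of the arc as exponents. For a wild cover, arcs with the same contact orders can be ramified in different ways. In 2002 Zhukov \cite{Zh1} condensed the basic problems about this dependence into five questions.

We answer these questions and determine how much of the tame picture survives. The monodromy of an arc depends on a finite jet, for whose order we find the optimal linear bound. The ramification of a general arc is again governed by the contact orders, now in a piecewise linear way. The proofs read off ramification from the growth of Taylor coefficients of algebraic functions.

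\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $D$ be a nonzero reduced divisor in $\Spec k[[x_1,\ldots,x_n]]$. Let $V$ be a torsor under a finite group $G$ over the complement of $D$. An arc $\g$ not contained in $D$ gives a $G$-torsor $\g^*V$ over $k((t))$. In Definition~\ref{def:C} we attach to $V$ a \emph{conductor divisor} $C\geq D$, supported on $D$.

\begin{theorem}[Optimal jet order, see Theorem~\ref{thm:jet}]\label{intro:jet}
If two arcs $\g,\g'$ agree modulo $t^N$ and $N>(C\cdot\g)$, then $\g^*V\cong\g'^*V$. Among the real divisors $C'\geq D$ supported on $D$, the divisor $C$ is the least one with this property.
\end{theorem}

The \emph{profile} of $\g$ records the conjugacy class in $G$ of the upper ramification group $G^u$ of $\g^*V$, for every $u>0$. It determines the wild jumps and the Swan conductors of all representations of $G$.

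\begin{theorem}[Profile of a general arc, see Theorem~\ref{thm:general}]\label{intro:general}
Suppose that $D=\{x_1\cdots x_n=0\}$. For each $w\in\ZZ_{>0}^n$, the arcs with contact orders $w$ whose jet lies in a certain dense open set all have the same profile. The set $\ZZ^n_{>0}$ is the disjoint union of finitely many pieces, defined by linear inequalities and congruences, such that on each piece the conjugacy classes in this profile are constant and the jumps are affine functions of $w$.
\end{theorem}

The principle behind Theorem~\ref{intro:jet} also applies to the boundedness condition of Abbes and Saito \cite{AS2}. They proved that it can be checked in codimension one if every inertia group has a normal Sylow $p$-subgroup \cite[1.5]{AS2}. They cautioned that this may fail in general, and used a strong form of resolution of singularities to achieve it after a modification \cite[1.6]{AS2}. It never fails.

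\begin{theorem}[Purity, see Theorem~\ref{thm:purity}]\label{intro:purity}
Let $V$ be a Galois torsor over the complement of a simple normal crossings divisor $D$ in a smooth variety over a perfect field of characteristic $p$. Let $R$ be an effective rational divisor supported on $D$. If the ramification of $V$ is bounded by $R+$ at the generic points of $D$, then it is bounded by $R+$ along all of $D$.
\end{theorem}

\subsection{Application to Zhukov's questions}
Zhukov considers a regular surface over $k$, with excellent local rings and residue field $k$ at its closed points, and a finite Galois extension of its function field. For an arc $\g$ and $i\geq1$, take the largest $j\geq1$ such that $p^i$ divides the order of the lower ramification group $G_j$, or $0$ if there is none. Dividing by the tame ramification index gives the \emph{wild jump} $h_i(\g)$, written $w^{(i)}$ in \cite{Zh1}.

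In the local questions the branch divisor is contained in $\{x_1x_2=0\}$, and $T_r$ is the set of regular curves meeting $\{x_1=0\}$ with multiplicity $r$ and transversal to any other branch. For $r\geq2$ these are the curves $x_1=\varphi(x_2)$ with $\varphi$ of order $r$. Questions 2.1--2.5 of \cite{Zh1} read as follows.
\begin{enumerate}
\item[(Q1)] Is there a divisor $R_0$ supported on the branch locus such that regular curves $\g,\g'$ have the same wild jumps at any point where $(\g\cdot\g')\geq(\g\cdot R_0)$?
\item[(Q2)] Is the set $\{h_i\leq s\}$ closed in the space of jets of $T_r$, for every $s$?
\item[(Q3)] Is $\sup_{T_r}h_i$ finite?
\item[(Q4)] Is the sequence $\frac1r\sup_{T_r}h_i$ convergent, and bounded by its limit?
\item[(Q5)] Does (Q1) hold for Swan conductors of representations of $G$?
\end{enumerate}

\begin{theorem}[Zhukov's questions, see Section~\ref{s:surfaces}]\label{intro:zhukov}
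Let $G$ be any finite group.
\begin{enumerate}
\item Questions \textup{(Q1)}, \textup{(Q3)} and \textup{(Q5)} have affirmative answers.
\item Questions \textup{(Q2)} and \textup{(Q4)} have negative answers for every $p$, already for a $(\ZZ/p)^2$-cover of the plane branched along a line.
\item The profile is determined by finitely many lower semi-continuous functions, one for each subgroup of $G$. The value $h_i^{\gen}(r)$ of $h_i$ on a general curve of $T_r$ is eventually an affine function of $r$ on each residue class modulo some integer, and $h_i^{\gen}(r)/r$ converges. The last two assertions also hold for Swan conductors.
\end{enumerate}
\end{theorem}

\subsection{Motivation and earlier work}
Zhukov proved (Q1) for solvable groups, and (Q5) for a class of groups containing the abelian $p$-groups \cite{Zh1}, after earlier work of Brylinski \cite{Bry}. For extensions of degree $p$ he proved (Q2), (Q3) and the convergence in (Q4) \cite{Zh2}. See \cite{Van,Fai} for further partial results, including the constructibility of the level sets of a jump.

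For algebraic varieties, much of part (1) of Theorem~\ref{intro:zhukov} is available from later work. Saito compares the restrictions to two highly tangent smooth curves, assuming a bound by $R+$ along a normal crossings divisor \cite[Proposition 2.3.5]{Sai}. Bounds for conductors on curves are due to Esnault and Kerz \cite{EK}, and sharp bounds to Barrientos \cite{Bar} and Hu \cite{Hu1,Hu2}. What Theorem~\ref{intro:jet} adds is the optimal constant, for all arcs and all divisors. Semi-continuity is known for Swan conductors by Deligne and Laumon \cite{Lau}, and for the largest upper jump by Hu \cite{Hu2}.

Three ideas used below come from elsewhere. Ramification is measured by radii of convergence in the work of Abbes--Saito, Kedlaya and Xiao \cite{AS1,Ked2,Xia}, and our use of normality is an analogue of Dwork's transfer principle. Generic arcs are a geometric form of Borger's generic residual perfection \cite{Bor}. Kedlaya deduced piecewise linearity from convexity and integrality \cite{Ked1}, and proved in this way that logarithmic breaks vary polyhedrally over monomial valuations \cite[Theorem 3.4.6]{Ked2}. That result corresponds to the leading term in Theorem~\ref{intro:general}; our theorem also controls the bounded remainder.

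\subsection{Future directions}
Theorem~\ref{intro:general} concerns general arcs. We do not know whether the set of \emph{all} profiles occurring with contact orders $w$ depends quasi-linearly on $w$. In particular, we do not prove that $\sup_{T_r}h_i$ is eventually affine on residue classes, although it is in our counterexample.

\subsection{Structure of the paper}
Section~\ref{s:profiles} expresses profiles through Taylor series and proves semi-continuity. Section~\ref{s:conductor} treats the conductor divisor and purity. Section~\ref{s:general} determines the profile of a general arc and deduces the optimality of $C$. Section~\ref{s:surfaces} answers Zhukov's questions. Appendix~\ref{app} proves a classical description of ramification jumps in the form we need.

\subsection{Notation}
We put $A=k[[x_1,\ldots,x_n]]$ and write $K$ for its fraction field. The divisor $D$ has equation $f=\prod_jf_j$, with $f_j$ defining the component $D_j$. The torsor $V$ need not be connected, and $B$ is the integral closure of $A$ in $\cO(V)$. Thus $B$ is normal and finite over $A$, and $B[1/f]=\cO(V)$.

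Valuations are real-valued. We put $F=k((t))$, with $v(t)=1$, and $\Gamma=\Gal(F^{\sep}/F)$. The upper ramification groups are $\Gamma^u$, and $\Gamma^{u+}$ is the closure of $\bigcup_{u'>u}\Gamma^{u'}$. An \emph{arc} is a local $k$-homomorphism $\g:A\to k[[t]]$ with $\g(f)\neq0$. We write $\g_i=\g(x_i)$ and $(\sum e_jD_j\cdot\g)=\sum e_jv(\g(f_j))$. When stated, the coefficients of an arc may lie in an algebraically closed extension of $k$. Sections~\ref{s:profiles} and~\ref{ss:conductor} apply to such arcs without change.

\section{Profiles of arcs}\label{s:profiles}

In this section we replace the profile by equivalent numerical invariants $\Lambda_H$, indexed by the subgroups of $G$. Each of them is a sum of radii of convergence. Taking norms expresses this sum in terms of functions on the base, and semi-continuity follows.

\subsection{Recollections on ramification groups}
A \emph{lift} of an arc $\g$ is a homomorphism $y:B\to F^{\sep}$ extending $\g$. If $y_0$ is one lift, the others are the $y_0\circ g$ with $g\in G$. The rule $\sigma\circ y_0=y_0\circ\rho(\sigma)$ defines a homomorphism $\rho:\Gamma\to G$, and we put $G^u=\rho(\Gamma^u)$. For small $u>0$ this is the wild inertia group $P_\g$. The jumps of this filtration lie in $|G|^{-1}\ZZ$ \cite[IV, \S3]{Ser}.

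\begin{defn}
For a nontrivial subgroup $Q\subset G$ and $\kappa\geq0$, let $\ell^\kappa_Q(\g)$ be the length of the interval of those $u>\kappa$ for which $G^u$ is conjugate to $Q$. We put $\ell_Q=\ell_Q^0$.
\end{defn}

Since the groups $G^u$ are nested, knowing the profile is the same as knowing all $\ell_Q(\g)$. Sums over $Q$ will always run over conjugacy classes of nontrivial subgroups. Herbrand's formula $\psi(u)=\int_0^u(G^0:G^{u'})\,du'$ and the definition of the Swan conductor give
\begin{equation}\label{eq:jumps}
h_i(\g)=|P_\g|\sum_{|Q|\geq p^i}\frac{\ell_Q(\g)}{|Q|},\qquad
\Sw_\g(M)=\sum_Q\ell_Q(\g)\dim(M/M^Q).
\end{equation}

For a subgroup $H\subset G$ and a lift $y$, let $u_H(y)$ be the least $u\geq0$ such that $\Gamma^{u+}$ fixes $y(B^H)$. Summing over all lifts, we define
\[
\Lambda^\kappa_H(\g)=\sum_y\max(\kappa,u_H(y)),\qquad \Lambda_H=\Lambda_H^0.
\]

\begin{lemma}\label{lem:marks}
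There are rational numbers $n_{Q,H}$, depending only on $G$, such that
\[
\ell_Q^\kappa(\g)=\sum_Hn_{Q,H}\bigl(\Lambda_H^\kappa(\g)-\kappa|G|\bigr).
\]
Conversely, the profile determines every $\Lambda^\kappa_H(\g)$.
\end{lemma}

\begin{proof}
The group $\Gamma^u$ fixes $y_0(gB^H)$ if and only if $g^{-1}G^ug\subset H$. Let $\mu(Q,H)$ be the number of $g\in G$ with $g^{-1}Qg\subset H$. Then
\[
\Lambda^\kappa_H-\kappa|G|=\int_\kappa^\infty\bigl(|G|-\mu(G^u,H)\bigr)\,du=\sum_Q\ell_Q^\kappa\bigl(\mu(1,H)-\mu(Q,H)\bigr).
\]
The matrix $\mu$, indexed by all conjugacy classes of subgroups, is triangular with nonzero diagonal. Hence the functions $\mu(1,\cdot)-\mu(Q,\cdot)$ with $Q\neq1$ are linearly independent.
\end{proof}

\subsection{Taylor series}
Let $\tau:R\to R[[\eta]]$ be a ring homomorphism with $\tau(a)\equiv a$ modulo the variables $\eta$. It extends uniquely to a homomorphism of the same kind on any \'etale $R$-algebra. We call $\tau(b)$ the \emph{Taylor series} of $b$. By uniqueness, Taylor series commute with $R$-automorphisms, and they are compatible with changes of rings and with substitutions in the variables. We refer to this compatibility as the chain rule.

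There are two basic cases. The substitution $t\mapsto t(1+\e)$ on $F$ defines Taylor series on $F^{\sep}$. The substitution $x\mapsto x+\delta$ on $A[1/f]$ defines Taylor series $\sum_I\partial^{[I]}b\,\delta^I$ on $B[1/f]$.

For a series $g=\sum g_I\eta^I$ over a valued field and a real vector $u$, put
\[
v_u(g)=\inf_I\bigl(v(g_I)+\langle u,I\rangle\bigr).
\]
We call $g$ \emph{$u$-integral} if $v_u(g)\geq0$. A number $u$ stands for the vector $(u,\ldots,u)$. The $u$-integral series form a ring. If $g$ is $u$-integral, and we substitute for each $\eta_i$ a series without constant term satisfying $v_{u'}(\eta_i)\geq u_i$, then the result is $u'$-integral.

Lemma~\ref{lem:radius} in the appendix gives the following.

\begin{prop}\label{prop:radius}
The number $u_H(y)$ is the least $u\geq0$ such that the Taylor series of $y(b)$ is $u$-integral for all $b\in B^H$.
\end{prop}

\subsection{Norms and semi-continuity}

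\begin{lemma}\label{lem:norm}
Let $R\to R'$ be a $G$-torsor of rings. Let $(g_\alpha,e_\alpha,d_\alpha)$ be a family in $R'\times\RR\times\ZZ_{>0}$ in which some $g_\alpha$ equals $1$. Then there is a family $(N_\beta,e_\beta,d_\beta)$ in $R\times\RR\times\ZZ_{>0}$ such that, for every homomorphism $\iota$ from $R$ to an algebraically closed valued field,
\[
\sum_y\sup_\alpha\frac{-v(y(g_\alpha))-e_\alpha}{d_\alpha}=\sup_\beta\frac{-v(\iota(N_\beta))-e_\beta}{d_\beta}.
\]
Here $y$ runs over the $|G|$ extensions of $\iota$ to $R'$.
\end{lemma}

\begin{proof}
The left side is the supremum of the same expressions for finite subfamilies, so we may assume that the family is finite. Replacing each $g_\alpha$ by a power and rescaling $e_\alpha$, we may assume that all $d_\alpha$ equal the same $d$. Write
\[
\prod_{\sigma\in G}\Bigl(\sum_\alpha\sigma(g_\alpha)T_\alpha\Bigr)=\sum_JN_JT^J,\qquad N_J\in R.
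\]
The Gauss valuation with $v(T_\alpha)=e_\alpha$ is multiplicative. Therefore the left side equals $\max_J\bigl(-v(\iota(N_J))-\langle e,J\rangle\bigr)/d$.
\end{proof}

\begin{theorem}\label{thm:semicont}
Let $S$ be a $k$-algebra, and let $\g:A\to S[[t]]$ be given by series $\g_i\in tS[[t]]$ such that $\g(f)$ is a unit of $S((t))$. Then $s\mapsto\Lambda_H(\g_s)$ is lower semi-continuous on $\Spec S$, for every $H$.
\end{theorem}

\begin{proof}
Let $R=S((t))$, and let $R'$ be the pull-back of $\cO(V)$. The substitution $t\mapsto t(1+\e)$ defines Taylor series $\sum b_m\e^m$ on $R'$, compatibly with specialization. Apply Lemma~\ref{lem:norm} to the triples $(1,0,1)$ and $(b_m,0,m)$, where $b\in B^H$ and $m\geq1$. By Proposition~\ref{prop:radius}, $\Lambda_H(\g_s)$ is a supremum of functions $(-v(N(s))-e)/d$ with $N\in S((t))$. Each of these is lower semi-continuous.
\end{proof}

\section{The conductor divisor and purity}\label{s:conductor}

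A Taylor coefficient of a function on $V$ is again a function on $V$. By normality, a bound on its poles at the generic points of $D$ therefore holds everywhere. We use this remark twice, first for arcs and then for the dilatations of Abbes and Saito.

\subsection{Finite determinacy}\label{ss:conductor}

\begin{defn}\label{def:C}
Let $c_j$ be the least real number $c\geq1$ such that $v(\partial^{[I]}b)\geq-c|I|$ for all $b\in B$, all $I$, and all valuations $v$ attached to height one primes of $B$ above $(f_j)$, normalized by $v(f_j)=1$. The \emph{conductor divisor} is $C=\sum c_jD_j$.
\end{defn}

\begin{remark}
This is the description by radii of convergence of the non-logarithmic conductor of Abbes and Saito; compare \cite{AS1,Xia}. We shall not use that comparison.
\end{remark}

\begin{lemma}\label{lem:conductor}
\leavevmode
\begin{enumerate}
\item Let $b_1,\ldots,b_s$ generate $B$ as an $A$-algebra. Let $b_l$ be a root of a monic $\Pi_l\in A[T]$ such that $d_l=\Pi_l'(b_l)$ is not a zero divisor. Then $c_j\leq\max_{l,v}\max(1,2v(d_l))$, with $v$ as in Definition~\ref{def:C}. In particular $c_j$ is finite.
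\item Let $y$ be a homomorphism from $B[1/f]$ to a valued field, with $v\geq0$ on $y(B)$. Then
\[
v(y(\partial^{[I]}b))\geq-|I|\sum_jc_j\,v(y(f_j))\qquad\text{for all }b\in B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), drop the index $l$. The Taylor series of $b$ is the root of $\Pi(x+\delta,T)$ with constant term $b$. After the substitutions $\delta=d^2\delta'$ and $T=b+dT'$ and division by $d^2$, this equation has coefficients in $B$ and reads $T'\equiv0$ modulo $(\delta',T'^2)$. So $T'\in B[[\delta']]$, and $v(\partial^{[I]}b)\geq-2|I|v(d)$. The bound passes to the algebra generated by the $b_l$, since $c$-integral series form a ring. Suitable $\Pi_l$ exist because $B\otimes K$ is \'etale over $K$.

For (2), let $e\geq1$. The element $(\partial^{[I]}b)^e\prod_jf_j^{\lceil ec_j|I|\rceil}$ of $B[1/f]$ has no pole in codimension one, so it lies in $B$. Apply $y$ and let $e\to\infty$.
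\end{proof}

\begin{theorem}\label{thm:jet}
\leavevmode
\begin{enumerate}
\item If $\g,\g'$ are arcs with $v(\g_i'-\g_i)>(C\cdot\g)$ for all $i$, then $\g^*V\cong\g'^*V$.
\item All upper jumps of $\g^*V$ are at most $(C\cdot\g)-1$.
\item If $C'\geq D$ is a real divisor supported on $D$ for which \textup{(1)} holds, then $C'\geq C$.
\end{enumerate}
\end{theorem}

For varieties, part (2) is Hu's inequality \cite{Hu2}. Part (3) is proved in Section~\ref{ss:optimal}.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
Let $y$ be a lift of $\g$. By Lemma~\ref{lem:conductor}, the series $\sum y(\partial^{[I]}b)\delta^I$ is $(C\cdot\g)$-integral for $b\in B$. It therefore converges at $\delta_i=\g_i'-\g_i$, in the finite extension of $F$ generated by $y(B)$. Its sum $y'(b)$ defines a lift of $\g'$. The map $y\mapsto y'$ commutes with $G$ and with $\Gamma$, which proves (1).

For (2), substitute instead $\delta_i=\g_i(t+t\e)-\g_i(t)$. The coefficient of $\e^m$ in this series has valuation at least $m$, so $v_u(\delta_i)\geq u+1$ for $u\geq0$. By the chain rule the Taylor series of $y(b)$ is $((C\cdot\g)-1)$-integral. Now apply Proposition~\ref{prop:radius} with $H=1$.
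\end{proof}

\subsection{Purity of bounded ramification}
In this subsection only, $X$ is a smooth variety over a perfect field of characteristic $p$, the divisor $D$ has simple normal crossings, and $V$ is a $G$-torsor over $U=X\setminus D$. Let $R$ be an effective rational divisor supported on $D$.

We recall the definitions from \cite[1.3, 1.4, \S5]{AS2} and \cite[\S2.3]{Sai}. The framed self-product of $(X,D)$ is smooth over $X$ through the second projection. It has a diagonal section, with ideal $J$. The dilatation $X^{(R)}$ is the relative spectrum over it of
\[
\sum_{l\geq0}\cO_X(\lfloor lR\rfloor)\,J^l.
\]
It contains $U\times U$ as a dense open subscheme, and the diagonal lifts to a section $\Delta:X\to X^{(R)}$. Let $\pi:Z\to X^{(R)}$ be the integral closure in the finite \'etale cover $(V\times V)/G$ of $U\times U$. The diagonal of $V$ induces a lift $\widetilde\Delta:X\to Z$ of $\Delta$. The ramification of $V$ is \emph{bounded by $R+$} at $x\in X$ if $\pi$ is \'etale at $\widetilde\Delta(x)$.

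\begin{theorem}\label{thm:purity}
If the ramification of $V$ is bounded by $R+$ at every generic point of $D$, then it is bounded by $R+$ at every point of $X$.
\end{theorem}

\begin{proof}
Fix $x\in X$. We replace $X$ by an affine neighborhood of $x$, and the framed product by an affine neighborhood of the diagonal. We may then assume that $J$ has generators $\eta_1,\ldots,\eta_n$ defining an \'etale map to $\mathbb A^n_X$. Then $X^{(R)}$ is \'etale over the spectrum of the finitely generated graded algebra
\[
\cS=\bigoplus_{l\geq0}\cS_l,\qquad \cS_l=\bigoplus_{|I|=l}\cO_X(\lfloor lR\rfloor)\,\eta^I,
\]
and $\Delta(X)$ is the preimage of the zero section. So the structure sheaf of the formal completion of $X^{(R)}$ along $\Delta$ is $\prod_l\cS_l$.

Let $X'\subset X$ be the open set of points at which the ramification is bounded by $R+$. Over $X'$, the map $\pi$ identifies the formal completions along $\widetilde\Delta$ and $\Delta$. This gives a homomorphism of $\cO(X^{(R)})$-algebras
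\[
\cO(Z)\longrightarrow\prod_l\cS_l(X')=\prod_l\cS_l(X).
\]
The equality holds because each $\cS_l$ is locally free and $X\setminus X'$ has codimension at least two. The degree zero component of this homomorphism is $\widetilde\Delta^*$.

Passing to completions, we obtain a retraction of the finite homomorphism
\[
\widehat\cO_{X^{(R)},\Delta(x)}\longrightarrow\widehat\cO_{Z,\widetilde\Delta(x)}.
\]
The ring on the right is a domain, because $Z$ is normal and excellent. Its dimension is at most that of the ring on the left, which is its quotient under the retraction. Hence the retraction is injective, the two rings are isomorphic, and $\pi$ is \'etale at $\widetilde\Delta(x)$.
\end{proof}

\section{General arcs}\label{s:general}

Throughout this section, except in Section~\ref{ss:optimal}, we take $f=x_1\cdots x_n$. The \emph{contact vector} of an arc is $w=(v(\g_1),\ldots,v(\g_n))\in\ZZ^n_{>0}$. We find the largest value of $\Lambda_H$ on arcs with a given contact vector, and show that after a harmless truncation it is a convex function of $w$ on each residue class.

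\subsection{Main result}
A subset of $\ZZ^n_{>0}$ is \emph{semilinear} if it is a finite union of sets cut out by finitely many linear inequalities and congruences with integer coefficients. A function is \emph{quasi-linear} if its domain has a finite partition into semilinear sets on each of which it is affine with rational coefficients. We call an arc \emph{general} if it maximizes every $\Lambda_H$ among the arcs with its contact vector.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item For each $w$ and all large $M$, being general is a nonempty Zariski open condition on the coefficients of $t^{w_i},\ldots,t^{w_i+M}$ in the $\g_i$. All general arcs with contact vector $w$ have the same lengths $\ell_Q(w)$.
\item Each function $\ell_Q$ is quasi-linear on $\ZZ^n_{>0}$.
\item There are continuous, homogeneous, piecewise linear functions $\ell_Q^{\trop}$ on $\RR^n_{\geq0}$ such that $\ell_Q-\ell_Q^{\trop}$ is bounded on $\ZZ^n_{>0}$.
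\end{enumerate}
\end{theorem}

Theorem~\ref{intro:general} follows by refining the partition so that the set of $Q$ with $\ell_Q(w)>0$ is constant on each piece.

\subsubsection*{Outline of the proof}
The contact vector plays two roles: it defines a monomial valuation, and it gives the direction in which the arc moves. We separate them by defining functions $\Phi_{a,H}^\kappa(\omega)$ of a direction $a$ and a valuation $\omega$. These are convex in $\omega$ and periodic in $a$, and their value at $a=\omega=w$ is $\Lambda_H^\kappa$ of a general arc. Convexity and bounded denominators then force quasi-linearity.

\subsection{Two convex functions}
For $\omega\in\RR^n_{\geq0}$, let $v^\omega$ be the monomial valuation
\[
v^\omega\Bigl(\sum a_Jx^J\Bigr)=\min\{\langle\omega,J\rangle\mid a_J\neq0\}
\]
on $A$, extended in some way to an algebraic closure $\overline K$.

The substitution $x_i\mapsto x_i(1+\eta_i)$ defines the logarithmic Taylor series $\sum x^I\partial^{[I]}b\,\eta^I$. For $a\in\ZZ^n$, the further substitution
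\begin{equation}\label{eq:subst}
\eta_i=(1+\e)^{a_i}(1+\zeta_i)-1
\end{equation}
turns it into a series $\tau_a(b)=\sum b_{a,m,I}\,\e^m\zeta^I$.

Let $y$ be a homomorphism from $B[1/f]$ to a valued field, with $v\geq0$ on $y(B)$. Let $s_H(y)$ be the least $s\geq0$ such that the images under $y$ of the logarithmic Taylor series of all $b\in B^H$ are $s$-integral. Let $u^\kappa_{a,H}(y)$ be the least $u\geq\kappa$ such that all $y(\tau_a(b))$, $b\in B^H$, are integral for the weights $u$ on $\e$ and $u+1$ on the $\zeta_i$. Explicitly,
\begin{equation}\label{eq:ua}
u^\kappa_{a,H}(y)=\max\Bigl(\kappa,\ \sup_{b\in B^H,\ (m,I)\neq0}\frac{-v(y(b_{a,m,I}))-|I|}{m+|I|}\Bigr).
\end{equation}
Summing over the $|G|$ homomorphisms of $A$-algebras $y:B\to(\overline K,v^\omega)$, we define
\[
S_H(\omega)=\sum_ys_H(y),\qquad\Phi^\kappa_{a,H}(\omega)=\sum_yu^\kappa_{a,H}(y).
\]

\begin{lemma}\label{lem:convex}
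\leavevmode
\begin{enumerate}
\item $S_H$ is a supremum of linear functions, and $\Phi^\kappa_{a,H}$ is a supremum of affine functions.
\item We have $0\leq S_H(\omega)\leq|G|\sum c_i\omega_i$, and $|\Phi^\kappa_{a,H}-S_H|\leq|G|$ for $0\leq\kappa\leq1$.
\item If $q>1$ is a power of $p$ and $\kappa=1/(q-1)$, then $\Phi^\kappa_{a,H}$ depends only on $a$ modulo $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\in A[1/f]$, the function $-v^\omega(N)$ is a supremum of linear functions of $\omega$. So (1) follows from Lemma~\ref{lem:norm}, which also shows that the extension of $v^\omega$ plays no role.

The first bound in (2) follows from Lemma~\ref{lem:conductor}. For the second, the series \eqref{eq:subst} has valuation at least $u$ for the weights $(u,u+1)$. Hence $u^\kappa_{a,H}(y)\leq\max(\kappa,s_H(y))$. Setting $\e=0$ in $\tau_a(b)$ gives $s_H(y)\leq u^\kappa_{a,H}(y)+1$.

For (3), let $a'=a+qe$ with $e\in\ZZ^n$. Then $\tau_{a'}(b)$ arises from $\tau_a(b)$ by the substitution
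\[
\zeta_i\longmapsto(1+\e^q)^{e_i}(1+\zeta_i)-1.
\]
For $u\geq\kappa$ we have $qu\geq u+1$, so this series has valuation at least $u+1$ for the weights $(u,u+1)$. Thus $u^\kappa_{a',H}\leq u^\kappa_{a,H}$, and the reverse inequality holds by symmetry.
\end{proof}

\subsection{The generic arc}
Let $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n$ be algebraically independent over $k$. Over an algebraic closure of $k(\alpha,\beta)$, let $\g^w$ be the arc
\[
x_i=t^{w_i}(\alpha_i+\beta_it).
\]

\begin{prop}\label{prop:formula}
Every arc $\g$ with contact vector $w$, over any algebraically closed extension of $k$, satisfies $\Lambda_H^\kappa(\g)\leq\Phi^\kappa_{w,H}(w)$. Equality holds for $\g=\g^w$.
\end{prop}

\begin{proof}
Write $\g_i=t^{w_i}\theta_i(t)$ with $\theta_i$ a unit. Then
\[
\g_i(t+t\e)=\g_i(t)(1+\e)^{w_i}(1+\zeta_i(\e)),\qquad\zeta_i(\e)=\frac{\theta_i(t+t\e)}{\theta_i(t)}-1,
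\]
and $v_u(\zeta_i(\e))\geq u+1$ for $u\geq0$. By the chain rule, the Taylor series of $y(b)$ is $y(\tau_w(b))$ evaluated at $\zeta=\zeta(\e)$. Proposition~\ref{prop:radius} therefore gives
\begin{equation}\label{eq:pointwise}
\max(\kappa,u_H(y))\leq u^\kappa_{w,H}(y)
\end{equation}
for each lift $y$ of $\g$. We have $v(\g(N))\geq v^w(N)$ for all $N\in A[1/f]$. By Lemma~\ref{lem:norm}, the right sides of \eqref{eq:pointwise} thus sum to at most $\Phi^\kappa_{w,H}(w)$.

Now let $\g=\g^w$. Give $x_i$ weight $w_i$ and $t$ weight $1$. The leading coefficient of the image of a nonzero element of $A[t]$ is its initial form evaluated at $x=\alpha$, $t=1$. This is a nonzero element of $k[\alpha]$. In particular $v(\g(N))=v^w(N)$, so the right sides of \eqref{eq:pointwise} sum to exactly $\Phi^\kappa_{w,H}(w)$.

It remains to prove equality in \eqref{eq:pointwise}. Let $L$ be the field generated by $y(B)$ and $t$. By the previous paragraph, its residue field is algebraic over $k(\alpha)$. We have $\zeta_i(\e)=\xi_it\e$, where $\xi_i=\beta_i/(\alpha_i+\beta_it)$. The residues $\beta_i/\alpha_i$ of the $\xi_i$ are algebraically independent over the residue field of $L$. The coefficient of $\e^l$ in the Taylor series of $y(b)$ is
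\[
\sum_{m+|I|=l}y(b_{w,m,I})\,t^{|I|}\xi^I,
\]
a polynomial in $\xi$ over $L$. Its valuation is therefore the minimum of $v(y(b_{w,m,I}))+|I|$ over $m+|I|=l$. Comparing Proposition~\ref{prop:radius} with \eqref{eq:ua} completes the proof.
\end{proof}

\subsection{Convex functions with bounded denominators}
The first assertion of the next lemma is a variant of Kedlaya's criterion for integral polyhedral functions \cite{Ked1}.

\begin{lemma}\label{lem:polyhedral}
Let $S:\RR^n_{\geq0}\to\RR$ be a supremum of linear functions that is bounded above by a linear function. Let $\Phi$ be a convex function on $\RR^n_{\geq0}$ with $\Phi-S$ bounded. Suppose that $\Phi$ takes values in $N^{-1}\ZZ$ on $\Omega=(a+q\ZZ^n)\cap\ZZ^n_{>0}$, for some positive integers $N,q$. Then $S$ is the maximum of finitely many rational linear forms, and $\Phi|_\Omega$ is quasi-linear.
\end{lemma}

\begin{proof}
Let $w\in\Omega$ and $d\in q\ZZ^n_{>0}$. The differences of the sequence $\Phi(w+jd)$ are nondecreasing and lie in $N^{-1}\ZZ$. Their averages tend to $S(d)$, so they are eventually equal to $S(d)$. Hence $S$ takes values in $(Nq)^{-1}\ZZ$ on $\ZZ^n_{>0}$.

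Let $\omega\in\RR^n_{>0}$ be a point at which $S$ is differentiable, and choose $d_j\in\ZZ^n_{>0}$ with $d_j/j\to\omega$. Let $e_i$ be a standard basis vector. The difference $S(d_j+e_i)-S(d_j)$ lies between the $i$-th coordinates of subgradients of $S$ at $d_j/j$ and at $(d_j+e_i)/j$. These converge to $\partial_iS(\omega)$ \cite[Corollary 24.5.1]{Roc}. So $\nabla S(\omega)\in(Nq)^{-1}\ZZ^n$.

The linear form $\langle\nabla S(\omega),\cdot\rangle$ is at most $S$, and agrees with $S$ at $\omega$. Thus the gradients are bounded above in each coordinate. By Dickson's lemma, each gradient is coordinatewise at most one of finitely many gradients $m_1,\ldots,m_l$. Hence $S=\max_j\langle m_j,\cdot\rangle$ at all points of differentiability. These points are dense, and $S$ is continuous in the interior and along segments ending on the boundary \cite[Theorems 25.5 and 7.5]{Roc}. So the equality holds everywhere.

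Fix $j$, and let $\sigma$ be the rational polyhedral cone on which $S=\langle m_j,\cdot\rangle$. Write $\sigma=\{L\geq0\}$, where $L$ is a vector of integral linear forms. The function $g=\Phi-\langle m_j,\cdot\rangle$ is convex and bounded on $\sigma$. Hence $g(\omega+d)\leq g(\omega)$ for $\omega,d\in\sigma$. On $\Omega\cap\sigma$ it takes finitely many values. For each value $c$, put
\[
E=\{w\in\Omega\cap\sigma\mid g(w)\leq c\}.
\]
If $w\in E$, $w'\in\Omega$ and $L(w')\geq L(w)$, then $w'\in E$. By Dickson's lemma, $E$ is a finite union of sets $\{w'\in\Omega\mid L(w')\geq L(w)\}$. So the level sets of $g$ on $\Omega\cap\sigma$ are semilinear. Finitely many cones $\sigma$ cover the orthant, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
By Theorem~\ref{thm:jet}(1), for large $M$ the profile depends only on the coefficients listed in (1). So we may work with the family of polynomial arcs having these coefficients. It is parametrized by an irreducible variety, and $\g^w$ defines a point of the corresponding scheme. By Proposition~\ref{prop:formula}, every $\Lambda_H$ is maximal at this point. The functions $\Lambda_H$ take values in $|G|^{-1}\ZZ$ and are lower semi-continuous by Theorem~\ref{thm:semicont}. So the set where all of them are maximal is open and nonempty, and hence contains $k$-points. By Lemma~\ref{lem:marks}, general arcs have the same profile as $\g^w$. This proves (1), and shows that general arcs satisfy
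\begin{equation}\label{eq:generalvalue}
\Lambda^\kappa_H=\Phi^\kappa_{w,H}(w)\qquad\text{for all }\kappa\geq0.
\end{equation}

Choose a power $q$ of $p$ with $q-1>|G|$, and put $\kappa=1/(q-1)$. On the residue class of $a$ modulo $q$, the value \eqref{eq:generalvalue} equals $\Phi^\kappa_{a,H}(w)$ by Lemma~\ref{lem:convex}(3). It lies in $N^{-1}\ZZ$ for $N=|G|(q-1)$. By Lemmas~\ref{lem:convex} and~\ref{lem:polyhedral} it is quasi-linear in $w$, and $S_H$ is piecewise linear. By Lemma~\ref{lem:marks}, the functions $\ell^\kappa_Q(w)$ are quasi-linear.

Refine the partition so that the set of $Q$ with $\ell_Q^\kappa(w)>0$ is constant on each piece. Every positive jump is at least $1/|G|>\kappa$. So if this set is nonempty, its largest member is the wild inertia group. For that group $\ell_Q=\ell^\kappa_Q+\kappa$, and for all others $\ell_Q=\ell_Q^\kappa$. If the set is empty, all $\ell_Q$ vanish. This proves (2).

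For (3), put $\ell_Q^{\trop}=\sum_Hn_{Q,H}S_H$, and use \eqref{eq:generalvalue} with $\kappa=0$ and Lemma~\ref{lem:convex}(2). \qed

\subsection{Optimality of the conductor divisor}\label{ss:optimal}
We return to an arbitrary divisor $D$.

\begin{proof}[Proof of Theorem~\ref{thm:jet}\textup{(3)}]
Let $\g$ be an arc with a lift $y$. We first show that
\begin{equation}\label{eq:optimal}
v(y(\partial^{[I]}b))\geq-|I|(C'\cdot\g)\qquad\text{for all }b\in B.
\end{equation}
Choose a finite separable extension $k((s))$ of $F$ containing $y(B)$, of degree $e$. Regard $\g$ as an arc $\widetilde\g$ in the variable $s$; then $\widetilde\g^*V$ is trivial. Put $N=\lfloor e(C'\cdot\g)\rfloor+1$, and consider
\[
A\longrightarrow A'=k[[s,z_1,\ldots,z_n]],\qquad x_i\longmapsto\widetilde\g_i(s)+s^Nz_i.
\]
Since $C'\geq D$, the image of $f$ is a power of $s$ times a unit. So $V$ pulls back to a torsor $V'$ over $A'[1/s]$. Let $B'$ be the integral closure of $A'$ in $\cO(V')$.

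An arc $(s(t),z(t))$ of $A'$ with $s(t)\neq0$ induces an arc of $A$ that agrees with $\widetilde\g(s(t))$ modulo $s(t)^N$. By the hypothesis on $C'$, the torsor $V'$ is trivial along it. Apply the results of this section to $V'$ and the divisor $sz_1\cdots z_n=0$, with $H=1$. By \eqref{eq:generalvalue} and Lemma~\ref{lem:convex}(2), the function $S_1$ is bounded on positive integer vectors. It is homogeneous, continuous and nonnegative, so it vanishes identically.

At $\omega=(1,0,\ldots,0)$, where the $z_i$ are units, this says that the Taylor coefficients in the variables $z$ of elements of $B'$ have no poles above $s=0$. They lie in $B'[1/s]$, and hence in $B'$. By the chain rule, $s^{N|I|}\partial^{[I]}b\in B'$ for $b\in B$. Specializing to $z=0$ gives $v(y(\partial^{[I]}b))\geq-|I|N/e$. Letting $e\to\infty$ proves \eqref{eq:optimal}.

Write $C'=\sum c_j'D_j$, let $m\geq1$, and put $g=(\partial^{[I]}b)^m\prod_jf_j^{\lceil mc'_j|I|\rceil}$. By \eqref{eq:optimal}, every coefficient $h\in A[1/f]$ of $\prod_{\sigma\in G}(T-\sigma g)$ is regular along every arc. This forces $h\in A$. Otherwise $x_1,\ldots,x_n$ and $1/h$ would generate a maximal ideal of the subring $A[h^{-1}]$ of $K$, since $A$ is normal. A formal curve through this point, not contained in $\{f/h=0\}$, would then give an arc along which $h$ has a pole. Thus $g\in B$. Letting $m\to\infty$ gives $c_j\leq c_j'$.
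\end{proof}

\section{Curves on surfaces}\label{s:surfaces}

We now prove Theorem~\ref{intro:zhukov}. At a closed point we pass to the completed local ring $A=k[[x_1,x_2]]$, and we regard a regular curve as an arc by parametrizing it. The profile does not depend on the parametrization.

\subsection{Jet order and finiteness}
Let $R$ be the reduced branch divisor on the surface. Cover the surface by finitely many affine open sets. On each, choose generators $b_l$ of the normalization, with minimal polynomials $\Pi_l$. By excellence, normalization commutes with completion at a closed point, and $R$ remains reduced. So Lemma~\ref{lem:conductor}(1) bounds the coefficients of $C$ in terms of the valuations of the $\Pi_l'(b_l)$ at the finitely many divisors above $R$. This gives an integer $c$ such that $C\leq cR$ at every closed point.

Put $R_0=(c+1)R$. Two regular curves with intersection multiplicity $N$ have parametrizations that agree modulo $t^N$. If they meet at a point of $R$ and $N\geq(\g\cdot R_0)$, then $N>(C\cdot\g)$. So the two torsors are isomorphic by Theorem~\ref{thm:jet}(1). This answers (Q1) and (Q5). It also gives the equality of the whole ramification filtrations, which is asked for in the introduction of \cite{Zh1}.

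By Theorem~\ref{thm:jet}(2) and \eqref{eq:jumps}, we have $h_i(\g)\leq|G|(C\cdot\g)$. The right side is constant on $T_r$, which answers (Q3).

\subsection{A counterexample}

\begin{prop}\label{prop:counter}
Consider the $(\ZZ/p)^2$-cover
\[
z_1^p-z_1=\frac1{x_1},\qquad z_2^p-z_2=\frac{x_2}{x_1^p}.
\]
For $r\geq2$ we have
\[
\sup_{T_r}h_1=\begin{cases}(p^2-p+1)r-p,&p\nmid r,\\ p^2r-2p+1,&p\mid r.\end{cases}
\]
If $p\mid r$ and $r\geq3$, then $h_1$ is not lower semi-continuous on the jets of $T_r$.
\end{prop}

\begin{proof}
Consider the curve $x_1=\varphi(t)$, $x_2=t$. Let $u\leq r$ be the Swan conductor of the Artin--Schreier character attached to $1/\varphi$. The function $t/\varphi^p$ has a pole of order $pr-1$, which is prime to $p$ and larger than $r$. So every character involving the second equation has Swan conductor $pr-1$. If $u=0$, then $h_1=pr-1$. If $u>0$, then the wild inertia group is $G$ and the upper jumps are $u$ and $pr-1$. In that case \eqref{eq:jumps} gives
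\[
h_1=p(pr-1)-(p-1)u.
\]

If $p\nmid r$, then $u=r$ for every $\varphi$. If $p\mid r$, define $\varphi_\lambda$ by
\[
1/\varphi_\lambda=t^{-r}+\lambda t^{1-r}-t^{-r/p}+t^{-1}.
\]
The corresponding character is that of $\lambda t^{1-r}+t^{-1}$. For $\lambda=0$ we get $u=1$, which gives the largest possible value of $h_1$. This proves the formula.

For $r\geq3$ and $\lambda\neq0$ we get $u=r-1>1$. Let $s$ be the resulting value of $h_1$. The jet of $\varphi_\lambda$ depends algebraically on $\lambda\in\mathbb A^1$, and the preimage of $\{h_1\leq s\}$ is $\mathbb A^1\setminus\{0\}$, which is not closed.
\end{proof}

The sequence in (Q4) thus has the two limit points $p^2-p+1$ and $p^2$. This proves part (2) of Theorem~\ref{intro:zhukov}.

\subsection{Asymptotics of general curves}
Assume that the branch divisor is contained in $\{x_1x_2=0\}$. For $r\geq2$, the curves of $T_r$ are the arcs with contact vector $(r,1)$, up to reparametrization. By Theorems~\ref{thm:semicont} and~\ref{thm:general}, the general ones form a dense open set of jets. To apply \eqref{eq:jumps} we need to control their wild inertia groups.

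\begin{prop}\label{prop:inertia}
There is a $p$-subgroup $P\subset G$ such that, for all large $r$, the wild inertia group of a general curve in $T_r$ is conjugate to $P$.
\end{prop}

\begin{proof}
Let $\cO$ be the union of the rings $k[[x_1/x_2^r,x_2]]$. Each nonzero element of $\cO$ is a Laurent monomial in $x_1,x_2$ times a unit. So $\cO$ is a henselian valuation ring with value group $\ZZ^2$ and residue field $k$. The maximal tame extension of its fraction field is generated by roots of $x_1$ and $x_2$. Hence there is an $e$ prime to $p$ such that, with $s_i=x_i^{1/e}$, the monodromy group of $V$ over the field
\[
\bigcup_rR_r,\qquad R_r=k[[s_1/s_2^r,s_2]]\bigl[1/(s_1s_2)\bigr],
\]
is a $p$-group $P$. For some $r_0$, the torsor $V$ is induced over $R_{r_0}$ from a $P$-torsor. Each nonzero character $\chi:P\to\ZZ/p$ is then given by an equation $z^p-z=a_\chi$, where $a_\chi=\sum a_{ij}s_1^is_2^j\in R_{r_0}$.

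We simplify $a_\chi$, increasing $r_0$ as needed. The sum of the terms with $i>0$, or with $i=0$ and $j\geq0$, lies in $k[[s_1/s_2^{r_0},s_2]]$, so it can be dropped. Next we repeatedly replace the sum of the terms with $(i,j)\in p\ZZ^2$ by its $p$-th root. This process stops, because $i$ is bounded below, and so is $j$ when $i=0$. We may therefore assume that every exponent has $i<0$, or $i=0$ and $j<0$, and that no exponent lies in $p\ZZ^2$. We have $a_\chi\neq0$ because $\chi\neq0$.

Let $r>r_0$. Write a curve of $T_r$ as $x_1=t^r\theta(t)^e$, $x_2=t$, with $\theta$ a unit, and put $s=t^{1/e}$. Then $s_1=s^r\theta(s^e)$, $s_2=s$ defines a homomorphism $R_{r_0}\to k((s))$. The monodromy group over $k((s))$ lies in $P$, and it is the wild inertia group of the curve. It equals $P$ if and only if no $a_\chi$ maps to an element of the form $z^p-z$.

A series $\sum b_ms^m$ over an algebraically closed field is of this form if and only if
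\begin{equation}\label{eq:AS}
\sum_{l\geq0}b_{p^lm}^{1/p^l}=0\qquad\text{for all }m<0\text{ prime to }p.
\end{equation}
For the image of $a_\chi$, this is a closed condition on finitely many coefficients of $\theta$. We show that it fails when $\theta$ is a transcendental constant $\alpha$ and $r$ is large.

In that case $a_\chi$ maps to $\sum a_{ij}\alpha^is^{ri+j}$, and some nonzero term has $ri+j<0$. Write $ri+j=p^lm$ with $p\nmid m$. This term contributes a nonzero multiple of $\alpha^{i/p^l}$ to the sum \eqref{eq:AS} for $m$. The numbers $m$ and $i/p^l$ determine $(i,j)/p^l$, and hence $(i,j)$, because no exponent lies in $p\ZZ^2$. So there is no cancellation.

The curves with wild inertia group $P$ thus contain a nonempty open set of the irreducible space of jets of $\theta$. This set meets the open set of general curves, and all general curves have the same profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:zhukov}\textup{(3)}]
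The first assertion is Lemma~\ref{lem:marks} together with Theorem~\ref{thm:semicont}. By Theorem~\ref{thm:general}, each $\ell_Q(r,1)$ is eventually affine on residue classes, and $\ell_Q(r,1)/r\to\ell^{\trop}_Q(1,0)$. By \eqref{eq:jumps} and Proposition~\ref{prop:inertia}, the same periodic behavior holds for $h_i^{\gen}(r)$ and for the Swan conductor $\Sw_r(M)$ of a representation $M$ along a general curve. The limits are
\[
\lim_{r\to\infty}\frac{h^{\gen}_i(r)}r=|P|\sum_{|Q|\geq p^i}\frac{\ell_Q^{\trop}(1,0)}{|Q|},\qquad
\lim_{r\to\infty}\frac{\Sw_r(M)}r=\sum_Q\ell^{\trop}_Q(1,0)\dim(M/M^Q).\qedhere
\]
\end{proof}

\appendix
\section{Ramification jumps as radii of convergence}\label{app}

The following lemma is a form of the classical description of the upper numbering by non-archimedean discs; compare \cite{AS1}. We include a proof for completeness. Here $\tau$ denotes the Taylor series on $F^{\sep}$ with $\tau(t)=t(1+\e)$.

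\begin{lemma}\label{lem:radius}
Let $z\in F^{\sep}$ be integral over $k[[t]]$, and let $u\geq0$. Then $\Gamma^{u+}$ fixes $z$ if and only if $\tau(z)$ is $u$-integral.
\end{lemma}

\begin{proof}
Say that $\sum g_m\e^m$ \emph{converges beyond $u$} if $v(g_m)+mu'\to\infty$ for all $u'>u$. Such series form a ring, on which each $v_{u'}$ is a valuation. A $u$-integral series converges beyond $u$. Conversely, suppose that $\tau(z)$ converges beyond $u$. It is integral over $\tau(k[[t]])$, on which $v_{u'}\geq0$. So $v_{u'}(\tau(z))\geq0$ for all $u'>u$, and $\tau(z)$ is $u$-integral.

Let $F_u\subset F^{\sep}$ be the set of elements whose Taylor series converges beyond $u$. It is a $\Gamma$-stable ring containing $F$, hence a Galois extension of $F$. Let $E\neq F$ be a finite Galois extension with largest upper jump $u_E\geq0$. It suffices to show that $E\subset F_u$ if and only if $u_E\leq u$.

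Let $\pi$ be a uniformizer of $E$, write $t=\varphi(\pi)$ with $\varphi$ a power series over $k$, and put $h(Y)=\varphi(\pi+Y)-t\in\cO_E[[Y]]$. Then $\tau(\pi)=\pi+g$, where $g\in\e E[[\e]]$ solves $h(g)=t\e$. We have $E\subset F_u$ if and only if $g$ converges beyond $u$. By Weierstrass preparation, $h$ is a unit times $\prod_\sigma(Y-r_\sigma)$, where $r_\sigma=\sigma\pi-\pi$ and $\sigma\in\Gal(E/F)$. Put $\nu=\max_{\sigma\neq1}v(r_\sigma)$. By \cite[IV, \S3, Lemma 3]{Ser},
\[
v_\nu(h)=\sum_\sigma\min(\nu,v(r_\sigma))=\nu+v(h'(0))=1+u_E.
\]
Choose $c\in E$ with $v(c)=\nu$. The series $h(cY)/(ch'(0))$ lies in $Y+Y^2\cO_E[[Y]]$, and so does its compositional inverse. Hence $g$ converges beyond $u_E$.

Conversely, suppose that $g$ converges beyond $u$, and let $u'>u$ be rational. Applying $\tau$ to the Eisenstein equation of $\pi$ gives $v_{u'}(\pi+g)>0$, so $v_{u'}(g)>0$. Thus $h(g)=t\e$ holds as an identity of functions on the disc $v(\e)\geq u'$. For $\sigma\neq1$, the function $g-r_\sigma$ has no zero on this disc: a zero would have $\e=0$, where $g$ vanishes. So its constant term dominates, and $v_{u'}(g)\geq v(r_\sigma)$. It follows that $v_{u'}(g)\geq\nu$, and
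\[
1+u'=v_{u'}(h(g))\geq v_\nu(h)=1+u_E.
\]
Letting $u'\to u$ gives $u_E\leq u$.
\end{proof}

\begin{thebibliography}{Ked2}

\bibitem[AS1]{AS1} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[AS2]{AS2} A. Abbes and T. Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. \textbf{63} (2011), 775--853; arXiv:1007.3873.

\bibitem[Bar]{Bar} I. Barrientos, \emph{Log ramification via curves in rank 1}, arXiv:1307.5814.

\bibitem[Bor]{Bor} J. Borger, \emph{Conductors and the moduli of residual perfection}, Math. Ann. \textbf{329} (2004), 1--30.

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983), 23--38.

\bibitem[Del]{Del} P. Deligne, letter to L. Illusie, 1976.

\bibitem[EK]{EK} H. Esnault and M. Kerz, \emph{A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. \textbf{37} (2012), 531--562.

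\bibitem[Fai]{Fai} I. Faizov, \emph{Ramification jump in model extensions of degree $p$}, J. Math. Sci. \textbf{202} (2014), 455--478.

\bibitem[Hu1]{Hu1} H. Hu, \emph{Logarithmic ramifications of \'etale sheaves by restricting to curves}, arXiv:1704.04734.

\bibitem[Hu2]{Hu2} H. Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, arXiv:2102.06105.

\bibitem[Ked1]{Ked1} K. S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals, III: Local semistable reduction at monomial valuations}, arXiv:math/0609645.

\bibitem[Ked2]{Ked2} K. S. Kedlaya, \emph{Swan conductors for $p$-adic differential modules, II: Global variation}, J. Inst. Math. Jussieu \textbf{10} (2011), 191--224.

\bibitem[Lau]{Lau} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem[Roc]{Roc} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

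\bibitem[Sai]{Sai} T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009), 769--829; numbering as in arXiv:0705.2799.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Van]{Van} O. Yu. Vanushina, \emph{On semicontinuity of ramification invariants in dimension 2}, J. Math. Sci. \textbf{136} (2006), 3837--3849.

\bibitem[Xia]{Xia} L. Xiao, \emph{On ramification filtrations and $p$-adic differential modules, I: Equal characteristic case}, Algebra Number Theory \textbf{4} (2010), 969--1027.

\bibitem[Zh1]{Zh1} I. Zhukov, \emph{Ramification of surfaces: sufficient jet order for wild jumps}, arXiv:math/0201071.

\bibitem[Zh2]{Zh2} I. Zhukov, \emph{Ramification of surfaces: Artin--Schreier extensions}, arXiv:math/0209183.

\end{thebibliography}

\end{document}
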